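# Torsion growth in abelian covers: a sharp $p$-adic formula for all lattices, and the Euclidean limit beyond cubical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueki showed that the homology of the cyclic branched covers of a link grows, at each place of $\mathbb Q$, like the corresponding Mahler measure of the Alexander polynomial. We treat $\mathbb Z^d$-covers, branched or not, with no hypothesis on Betti numbers or on the Alexander polynomial. At a prime $p$ we prove a two-term asymptotic formula with optimal error term, valid for every finite-index subgroup $\Gamma\subset\mathbb Z^d$. At infinity we prove the conjectured limit formula for all $\Gamma\subset m\mathbb Z^d$, uniformly as $m\to\infty$. This extends Dimitrov's theorem for $\Gamma=m\mathbb Z^d$.

## 1. Introduction

Let $R=\mathbb Z[\mathbb Z^d]$ and $R_p=\mathbb Z_p[\mathbb Z^d]$, with monomials written $t^m$. Let $v$ be the $p$-adic valuation, with $v(p)=1$. Let $|\cdot|$ be the maximum norm and $B_\rho=\{m\in\mathbb Z^d:|m|\le\rho\}$. Throughout, $\Gamma\subset\mathbb Z^d$ is a subgroup of finite index, and
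$$G=\mathbb Z^d/\Gamma,\qquad \delta=\min\{|\gamma|:0\ne\gamma\in\Gamma\}.$$
We write $G_\Lambda$ for the image in $G$ of a subgroup $\Lambda\subset\mathbb Z^d$, and $n_u$ for the order in $G$ of $u\in\mathbb Z^d$.

All modules are finitely generated. For a module $M$ over $R$ or $R_p$, put
$$M_\Gamma=M\Big/\sum_{\gamma\in\Gamma}(t^\gamma-1)M,\qquad \tau(M,\Gamma)=|\operatorname{tors}_{\mathbb Z}M_\Gamma|.$$
Let $\Delta_M$ be the first nonzero Alexander polynomial of $M$, that is, the order of its torsion submodule. We write $\mathcal M$ for the Mahler measure and $\mathcal M_p$ for Ueki's $p$-adic Mahler measure, which equals the Gauss norm.

The orders of the homology torsion in the finite layers of a $\mathbb Z^d$-cover, branched or not, are the numbers $\tau(M,\Gamma)$ for one fixed module $M$ (Proposition 2.1). We therefore state the theorems for modules.

### Previous results

The main theorem of Ueki [U, Theorem 3.3] concerns the branched cyclic covers $Y_n$ of a link in a rational homology sphere, with Alexander polynomial $A\neq0$. It says that, along those $n$ for which $H_1(Y_n)$ is finite,
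$$|H_1(Y_n)|^{1/n}\to\mathcal M(A),\qquad \big|\,|H_1(Y_n)|\,\big|_p^{1/n}\to\mathcal M_p(A).$$
In [U, Remark 3.5] he anticipates $p$-adic analogues for $\mathbb Z^d$-covers and for covers with infinite homology. The best results I know are the following.

**At a prime $p$.**

- For $d=1$, Silver and Williams [SW2] had found the growth rate of the $p$-part of the torsion. Pengo and Vallières [PV] give exact formulas for $\mathbb Z$-covers of graphs.
- For the tower $\Gamma=p^k\mathbb Z^d$, Cuoco and Monsky [CM] proved $v(\tau)=\mu p^{dk}+\lambda kp^{(d-1)k}+O(p^{(d-1)k})$, assuming $\operatorname{rank}M_\Gamma=O(p^{(d-2)k})$. Tateno and Ueki [TU] proved versions for links under rank or nonvanishing hypotheses. Without such hypotheses, Liang and Lim [LL] obtained the first term, with error $O(kp^{(d-1)k})$.
- For a single polynomial $f$, Schefer [S] proved that Galois averages of $\log|f|_p$ at torsion points tend to $\log\mathcal M_p(f)$, with error $O(\delta^{-c})$ for some $c>0$.

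**At infinity.** Lê [Le], extending work of Schmidt and of Silver and Williams [SW1], proved
$$\limsup_{\delta\to\infty}\frac{\log\tau(M,\Gamma)}{|G|}=\log\mathcal M(\Delta_M).$$
It is conjectured that this is a limit; for branched covers of links the conjecture is due to Silver and Williams. The limit is known for $d=1$, along certain specially constructed sequences [Le], and for atoral polynomials [LSV, DH]. For arbitrary polynomials, Dimitrov [D] proved it along $\Gamma=m\mathbb Z^d$. He remarks that neither his method nor Habegger's [H] appears to reach general lattices.

### New results

Let $M$ be an $R_p$-module. (For an $R$-module, use $M\otimes\mathbb Z_p$, which has the same $\Delta_M$ and the same $v(\tau)$.) The torsion submodule of $M$ is pseudo-isomorphic to $\bigoplus_iR_p/(g_i^{a_i})$, with the $g_i$ irreducible and $a_i\ge1$. Write
$$\Delta_M=\prod_i g_i^{a_i}=p^\mu f,\qquad \bar f:=f\bmod p\ne0,$$
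so that $\mathcal M_p(\Delta_M)=p^{-\mu}$. Let $u$ run over the primitive vectors of $\mathbb Z^d$, one from each pair $\pm u$. For $n\ge1$ define
$$\alpha_u(n)=\sum_{\xi\in\overline{\mathbb F}_p,\ \xi^n=1}\operatorname{ord}_{t^u-\xi}\bar f,$$
$$\beta_u(n)=\#\{(i,\zeta):\zeta\in\overline{\mathbb Q}_p,\ \zeta^n=1,\ t^u-\zeta\text{ divides }g_i\},$$
and $\lambda_u(n)=\alpha_u(n)-\beta_u(n)$. The functions $\lambda_u$ are nonnegative and periodic, and all but finitely many are zero.

**Theorem A.** *For every $R_p$-module $M$ and every $\Gamma$,*
$$v(\tau(M,\Gamma))=\mu|G|+\sum_u\lambda_u(n_u)\,v(n_u)\frac{|G|}{n_u}+O_M\!\left(\frac{|G|}{\delta}\right).$$
*In particular $|\tau(M,\Gamma)|_p^{1/|G|}\to\mathcal M_p(\Delta_M)$ as $\delta\to\infty$. The error term is optimal.*

For $\Gamma=n\mathbb Z^d$ this reads
$$v(\tau)=\mu n^d+\lambda(n)v(n)n^{d-1}+O(n^{d-1}),$$
with $\lambda=\sum_u\lambda_u$ periodic. Even for $n=p^k$, it removes the rank hypothesis from the Cuoco–Monsky formula for these modules. The numbers $\beta_u$ are the necessary correction.

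The proof uses a continuity theorem in which $\delta$ need not be large. Put $V(M,\Gamma)=v(\tau(M,\Gamma))/|G|$.

**Theorem B.** *If $\rho\ge2$ and $\Gamma\cap B_\rho=\Gamma'\cap B_\rho$, then*
$$|V(M,\Gamma)-V(M,\Gamma')|\ll_M\frac{\log\rho}{\rho}.$$
*In particular $V(M,\Gamma_i)$ converges along every decreasing sequence $\Gamma_i$, whatever its intersection.*

Let $\varphi$ be Euler's function, and let $\exp H$ denote the exponent of a finite group $H$.

**Theorem C.** *For every $R$-module $M$ there is a finite set $\mathcal L$ of subgroups of $\mathbb Z^d$, each of rank at least $2$, such that as $\delta\to\infty$*
$$\frac{\log\tau(M,\Gamma)}{|G|}=\log\mathcal M(\Delta_M)+o(1)+O_M\!\left(\sum_{\Lambda\in\mathcal L}\frac{\varphi(\exp G_\Lambda)}{|G_\Lambda|}\right).$$
*Consequently $\tau(M,\Gamma)^{1/|G|}\to\mathcal M(\Delta_M)$:*

1. *along every sequence with $\Gamma_i\subset m_i\mathbb Z^d$ and $m_i\to\infty$, in particular along every cofinal tower;*
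2. *if $d=2$, along every sequence with $\delta\to\infty$ and $\varphi(\exp G)/|G|\to0$.*

In (1), the index of $\Gamma_i$ may be arbitrarily large compared with $m_i$.

Theorem C does not settle the full conjecture: for example, it leaves open the case where $G$ has prime order. Also, under extra hypotheses [TU] obtains further lower-order terms along $p$-power towers, and we do not recover those.

## 2. Preliminaries

Implied constants may depend on $p$, $d$ and the fixed module or polynomial. They never depend on $\Gamma$ or on the parameters $J,\rho,y$ below.

Characters $\chi\in\widehat G$ are viewed as torsion points of $\mathbb G_m^d$. The symbols $\mathbb E$ and $\Pr$ refer to a uniformly random $\chi\in\widehat G$. In $\mathbb E'$, the terms at which the polynomial vanishes are replaced by $0$.

Vectors of norm less than $\delta/2$ have distinct images in $G$. Hence
$$|G_\Lambda|\gg_\Lambda\delta^{\operatorname{rank}\Lambda}.\tag{1}$$

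We use the following published results.

**(F1)** (Tate–Voloch [TV, Theorem 2].) For $f\in\overline{\mathbb Q}_p[\mathbb Z^d]$ there is a constant $c$ such that, at every torsion point $\chi$, either $f(\chi)=0$ or $v(f(\chi))\le c$.

**(F2)** (Laurent [La].) Let $f\neq0$ be a Laurent polynomial over $\overline{\mathbb Q}$ or $\overline{\mathbb Q}_p$. There are finitely many nonzero primitive subgroups $\Lambda_i\subset\mathbb Z^d$, with characters $\psi_i$ of finite order, such that a torsion point $\chi$ is a zero of $f$ exactly when $\chi|_{\Lambda_i}=\psi_i$ for some $i$.

**(F3)** (Bourbaki [B, VII §4.4].) A module is *pseudo-null* if it vanishes at all primes of height at most $1$. A *pseudo-isomorphism* is a map with pseudo-null kernel and cokernel. Let $M$ be an $R$-module with torsion submodule $M_0$, and put $N=M/M_0$. There is a module $E=\bigoplus R/(g_i^{a_i})$, with $g_i$ irreducible, and there are pseudo-isomorphisms $E\to M_0$ and $M\to E\oplus N$. The same holds over $R_p$.

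**(F4)** (Lê [Le, Theorems 3 and 6 of the arXiv version].) The limsup formula of §1 holds for every $R$-module. For pseudo-isomorphic $R$-modules, the values of $\log\tau/|G|$ differ by $o(1)$ as $\delta\to\infty$.

**(F5)** (Habegger [H, Theorem 2].) Let $X\subset\mathbb R^r$ be closed and definable in $\mathbb R_{\rm an}$. Let $X^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. For each $\varepsilon>0$ there are $c,\theta>0$ with the following property. If $T\ge1$ and $\omega\ge1/\theta$, then at most $cT^\varepsilon$ rational points of height at most $T$ lie within $T^{-\omega}$ of $X$ but not within $T^{-\theta\omega}$ of $X^{\rm alg}$.

**(F6)** (Evertse–Schlickewei–Schmidt [ESS].) Let $c_1,\dots,c_l\in\mathbb C^\times$. In a subgroup of $(\mathbb C^\times)^l$ of finite rank, the number of solutions of $\sum c_ix_i=1$ with no vanishing subsum is bounded in terms of $l$ and the rank alone.

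A few other classical facts are stated where they are used.

**Proposition 2.1.** *Let $X_\infty\to X$ be a $\mathbb Z^d$-cover of a finite complex, and put $X_\Gamma=X_\infty/\Gamma$.*

(a) *For each $k$ there is an $R$-module $M$ with $\Delta_M=\Delta_{H_k(X_\infty)}$ and $\operatorname{tors}H_k(X_\Gamma)\cong\operatorname{tors}M_\Gamma$ for all $\Gamma$.*

(b) *Let $X$ be the exterior of a link in a closed oriented $3$-manifold, whose meridians have nonzero images $w_i\in\mathbb Z^d$. Let $Y_\Gamma$ be the branched cover completing $X_\Gamma$. There is an $R$-module $M$ with $\operatorname{tors}H_1(Y_\Gamma)\cong\operatorname{tors}M_\Gamma$ for all $\Gamma$. Moreover $\Delta_M$ is $\Delta_{H_1(X_\infty)}$ times a divisor of $\prod_i(t^{w_i}-1)$, so these two polynomials have the same $\mathcal M$ and $\mathcal M_p$.*

A component with $w_i=0$ can be filled in beforehand.

*Proof.* (a) Let $(C_*,\partial)$ be the cellular complex of $X_\infty$, and put $M=\operatorname{coker}\partial_{k+1}$. Then $H_k(X_\infty)=\ker(M\to C_{k-1})$ and $H_k(X_\Gamma)=\ker(M_\Gamma\to (C_{k-1})_\Gamma)$. The targets are free over $R$ and $\mathbb Z$ respectively, which gives both claims.

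(b) Put $\mathcal A=\operatorname{coker}\partial_2$, and let $m_i\in\mathcal A$ be the lift of a based meridian. Let $\nu_i\in\mathbb Z[G]$ be the sum of the elements of the subgroup generated by $w_i$. Passing from $X_\Gamma$ to $Y_\Gamma$ kills $\mathcal N=\sum_i\mathbb Z[G]\nu_im_i$ in $H_1$. As in (a), $\operatorname{tors}H_1(Y_\Gamma)=\operatorname{tors}(\mathcal A_\Gamma/\mathcal N)$. Define
$$M=\Big(\mathcal A\oplus\bigoplus_iRy_i\Big)\Big/\big\langle m_i-(t^{w_i}-1)y_i\big\rangle .$$
The annihilator of $t^{w_i}-1$ in $\mathbb Z[G]$ is $(\nu_i)$, so the kernel of $\mathcal A_\Gamma\to M_\Gamma$ is exactly $\mathcal N$. Its cokernel $\bigoplus\mathbb Z[G/\langle w_i\rangle]$ is torsion-free. This proves the first claim. The second follows from the exact sequence $0\to\mathcal A\to M\to\bigoplus R/(t^{w_i}-1)\to0$. ∎

## 3. Proof of Theorem B

Let $M$ be the cokernel of a $b\times a$ matrix $A$ over $R_p$. Write $\ell$ for length, and put $\ell_J(M)=\ell(M_\Gamma/p^JM_\Gamma)/|G|$.

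The first lemma adapts an argument of Cuoco and Monsky.

**Lemma 3.1.** *There is a constant $c$ such that $V(M,\Gamma)=2\ell_J(M)-\ell_{2J}(M)$ whenever $J\ge c+v(|G|)$.*

*Proof.* Choose an integer $c\geq1$ for which (F1) holds for all minors of $A$. Let $\mathcal O$ be generated over $\mathbb Z_p$ by the values of the characters of $G$. The nonzero elementary divisors of each $A(\chi)$ over $\mathcal O$ have valuation at most $c$.

Let $x\in\mathbb Z_p[G]^b$ represent a torsion element of $M_\Gamma$. Then $p^c\chi(x)=A(\chi)y_\chi$ for some $y_\chi\in\mathcal O^a$. If $e_\chi$ is the idempotent of $\chi$, the vector $y=\sum_\chi|G|e_\chi y_\chi$ lies in $\mathcal O[G]^a$ and satisfies $Ay=p^c|G|x$. Applying a $\mathbb Z_p$-linear retraction $\mathcal O\to\mathbb Z_p$, we see that $p^c|G|$ kills the torsion of $M_\Gamma$.

Hence $\ell_J(M)=V(M,\Gamma)+J\operatorname{rank}(M_\Gamma)/|G|$ for all $J\ge c+v(|G|)$, and the lemma follows. ∎

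Part (a) of the next lemma is a form of Shearer's entropy inequality.

**Lemma 3.2.** *Let $k$ be a field or $\mathbb Z/p^J$. Let $D_r$ be the image of $B_r$ in $G$, and let $s\ge1$ be an integer.*

(a) *If a $k[G]$-module $U$ is generated by a $k$-submodule $W$, then for every nonempty $S\subset G$*
$$\frac{\ell(U)}{|G|}\le\frac{\ell(\sum_{g\in S}gW)}{|S|}.$$

(b) *Let $A$ be a $b\times a$ matrix over $k[\mathbb Z^d]$ supported in $B_s$. Put $I=A\,k[G]^a$ and $I_r=A\,k[D_r]^a$. Then*
$$\frac{\ell(I_r)}{|D_{r+s}|}\le\frac{\ell(I)}{|G|}\le\frac{\ell(I_r)}{|D_r|}.$$

(c) *If $\rho\ge2s$, there is an integer $r\geq0$ with $r+s\le\rho$ and $|D_r|/|D_{r+s}|\ge1-4ds/\rho$.*

*Proof.* (a) Order $G$ linearly. Let $w_g$ be the increase in length when $gW$ is added to $\sum_{h<g}hW$. Adding $gW$ to a smaller submodule increases the length by at least $w_g$. So $\sum_{g\in S}w_g\le\ell(\sum_{g\in S}gW)$, with equality for $S=G$. Now average over the translates of $S$.

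(b) The upper bound is (a) for $U=I$ and $S=D_r$. For the lower bound, apply (a) to $U=k[G]^b/I$ and $S=D_{r+s}$. Since $I_r\subset k[D_{r+s}]^b$, this gives
$$b\ell(k)-\frac{\ell(I)}{|G|}\le b\ell(k)-\frac{\ell(I_r)}{|D_{r+s}|}.$$

(c) Put $q=\lfloor\rho/2s\rfloor\ge\rho/4s$. The ball $B_{2qs}$ is covered by $2^d$ translates of $B_{qs}$. So for some $r\in\{qs,(q+1)s,\dots,(2q-1)s\}$ the ratio is at least $2^{-d/q}\ge1-d/q$. ∎

**Lemma 3.3.** *For $\rho\ge1$ there is a finite-index subgroup $\Gamma^\rho$, depending only on $\Gamma\cap B_\rho$, such that $\Gamma^\rho\cap B_\rho=\Gamma\cap B_\rho$ and the $p$-part of $[\mathbb Z^d:\Gamma^\rho]$ is at most $d!\rho^d$. For large $\rho$ we have $\Gamma^\rho=\Gamma$.*

*Proof.* Write $\mathbb Z^d/\langle\Gamma\cap B_\rho\rangle\cong F\oplus\mathbb Z^{d'}$ with $F$ finite. The order of $F$ divides a nonzero minor of a matrix with columns in $B_\rho$, so $|F|\le d!\rho^d$. Let $\Gamma^\rho$ be the kernel of the map to $F\oplus(\mathbb Z/q)^{d'}$, for a sufficiently large prime $q\ne p$. If $\Gamma\cap B_\rho$ generates $\Gamma$, this kernel is $\Gamma$. ∎

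*Proof of Theorem B.* Let $A$ be supported in $B_s$. If two subgroups agree in $B_\rho$, the outer terms in Lemma 3.2(b) are the same for both, as long as $r+s\le\rho/2$. For $k=\mathbb Z/p^J$ we have $\ell(I_r)\le aJ|D_r|$. By Lemma 3.2(c), the two values of $\ell_J(M)$ therefore differ by $O(J/\rho)$. For $\rho<4s$ this bound is trivial.

Now put $\rho_i=2^i\rho$ and $\Gamma_i=\Gamma^{\rho_i}$. The subgroups $\Gamma_i$ and $\Gamma_{i+1}$ agree in $B_{\rho_i}$. By Lemma 3.3, Lemma 3.1 applies to both with one $J\ll\log\rho_i$. Thus
$$|V(M,\Gamma_i)-V(M,\Gamma_{i+1})|\ll\frac{\log\rho_i}{\rho_i}.$$
Summing over $i\ge0$ gives $|V(M,\Gamma^\rho)-V(M,\Gamma)|\ll(\log\rho)/\rho$. The same holds for $\Gamma'$, and $\Gamma'^\rho=\Gamma^\rho$. ∎

## 4. Valuations of a polynomial on a finite group

In this section $k=\overline{\mathbb F}_p$, and $\mathcal W$ is the ring of integers of the maximal unramified extension of $\mathbb Q_p$. A *binomial* means $t^u-\xi$ with $u$ primitive and $\xi\in k^\times$. Put $w(x)=\min(v(x),1)$.

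**Lemma 4.1.** *Let $n\geq 2$, and fix finitely many $h_i\in k[\mathbb Z^n]$ with no common binomial factor. Let $\Gamma'\subset\mathbb Z^n$ have finite index prime to $p$ and successive minima $\rho_1\le\rho_2\le\cdots$. Then the proportion of characters of $\mathbb Z^n/\Gamma'$ at which all $h_i$ vanish is $O(1/\rho_2)$.*

*Proof.* We may assume $\rho_2$ is large. Let $u$ be a primitive vector parallel to a shortest vector of $\Gamma'$, and put $H=\mathbb Z^n/(\Gamma'+\mathbb Zu)$.

Every $x\in(\Gamma'+\mathbb Zu)\setminus\mathbb Zu$ can be written as $\gamma+ju$ with $\gamma\in\Gamma'\setminus\mathbb Zu$ and $|ju|\le\rho_1/2$. Hence $|x|\ge\rho_2/2$. So the image of $B_{\rho_2/5}$ in $\mathbb Z^n/\mathbb Zu$ injects into $H$.

Fix a character $\chi_0$ of $\mathbb Z^n/\Gamma'$, and choose $h_i$ not divisible by $t^u-\chi_0(u)$. Then $h(t)=h_i(\chi_0t)$ has nonzero image in the domain $k[\mathbb Z^n/\mathbb Zu]$. Let the $h_i$ be supported in $B_s$, and let $D_r$ be the image of $B_r$ in $H$. Multiplication by $h$ is then injective on $k[D_r]$ when $r+s\le\rho_2/5$. Lemma 3.2(b) and (c) give
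$$\dim h\,k[H]\ge(1-O(1/\rho_2))|H|.$$
Since $p\nmid|H|$, this dimension is the number of $\psi\in\widehat H$ with $h_i(\chi_0\psi)\ne0$. So the bound holds on every coset of $\widehat H$. ∎

**Lemma 4.2.** *Let $g=\sum_{m\in S}c_mt^m$ with $c_m\in\mathcal W^\times$. If $\bar g$ has no binomial factor, then $\mathbb E\,w(g(\chi))\ll1/\delta$.*

*Proof.* Write $\chi=\chi_p\chi'$, where $\chi_p$ has $p$-power order and $\chi'$ has order prime to $p$. The two factors are independent. For $j\ge1$, partition $S$ according to the value of $\chi_p(m)^{p^j}$. Let $\mathcal E_j$ be the event that
$$\sum_{m\in C}c_m\chi'(m)\equiv0\pmod p\quad\text{for every block }C.$$

*Step 1: if $v(g(\chi))\ge p^{1-j}$, then $\mathcal E_j$ holds.* Let $\chi_p$ have order $p^n$. If $n\le j$, there is one block, and $g(\chi')\equiv g(\chi)\equiv0$ modulo the maximal ideal. Since $g(\chi')\in\mathcal W$, it is divisible by $p$.

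If $n>j$, write $\chi_p(m)=\zeta^{a(m)}$, with $\zeta$ of order $p^n$ and $a(m)\geq0$. We have $\mathcal W[\zeta]/p=k[x]/(x-1)^{\varphi(p^n)}$. So the reduction of $\sum c_m\chi'(m)x^{a(m)}$ is divisible by $(x-1)^{(p-1)p^{n-j}}$, and hence by $x^{p^{n-j}}-1$. This says exactly that each block sum vanishes.

It follows that
$$\mathbb E\,w(g(\chi))\le\sum_{j\ge1}p^{2-j}\Pr(\mathcal E_j).\tag2$$

*Step 2: the contribution of one partition.* There are finitely many partitions of $S$. Fix one, and let $\Lambda$ be generated by the differences within its blocks. After division by monomials, the block sums of $\bar g$ lie in $k[\Lambda]$. They have no common binomial factor there, since such a factor would divide $\bar g$ and would be divisible by a binomial of $k[\mathbb Z^d]$. If $\operatorname{rank}\Lambda\le1$, they have no common zero, and the partition contributes nothing.

Suppose $\operatorname{rank}\Lambda\ge2$, and fix a basis of $\Lambda$. Write $G_\Lambda=H_p\times H'$, where $H_p$ is the $p$-part. Let $p^{b_1}\ge p^{b_2}\ge1$ be the two largest invariant factors of $H_p$. Let $\rho_2$ be the second minimum of $\Gamma'=\ker(\Lambda\to H')$.

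Our partition can occur at level $j$ only if $\chi_p$ is trivial on $p^jH_p$. By independence and Lemma 4.1, its contribution to (2) is
$$\ll\frac1{\rho_2}\sum_{j\geq1}\frac{p^{-j}}{|p^jH_p|}\le\frac1{\rho_2}\sum_{j\geq1}p^{-j-(b_1-j)^+-(b_2-j)^+}\ll\frac{(b_1-b_2+1)p^{-b_1}}{\rho_2}.$$

Take independent $\gamma_1,\gamma_2\in\Gamma'$ of norm $\ll\rho_2$. They generate a subgroup of $H_p$ of order at most $p^{b_1+b_2}$. By the pigeonhole principle, some nonzero combination $x_1\gamma_1+x_2\gamma_2$ with $|x_i|\le p^{(b_1+b_2)/2}$ lies in $\Gamma$. Thus $\delta\ll\rho_2\,p^{(b_1+b_2)/2}$, and the contribution is
$$\ll(b_1-b_2+1)\,p^{-(b_1-b_2)/2}/\delta\ll1/\delta.\qquad∎$$

**Proposition 4.3.** *Let $f\in R_p$ with $\bar f\ne0$, and define $\alpha_u$ from $\bar f$ as in §1. Then*
$$\mathbb E'\,v(f(\chi))=\sum_u\alpha_u(n_u)\frac{v(n_u)}{n_u}+O(1/\delta).$$

*Proof.* Write $f\equiv g\prod_{i=1}^{l-1}(t^{u_i}-\xi_i)\pmod p$. Here $g$ is as in Lemma 4.2, and the $\xi_i\in\mathcal W$ are roots of unity of order prime to $p$.

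Consider a factor $t^u-\xi$, and put $n=n_u\gg\delta$. The value $\chi(u)$ is uniformly distributed on the $n$-th roots of unity. If $\xi^n\ne1$, the factor is always a unit. If $\xi^n=1$, the identity $\prod_{\zeta^n=1,\,\zeta\ne1}(1-\zeta)=n$ gives
$$\mathbb E\,w(\chi(u)-\xi)=\frac{v(n)+1}{n}.$$
Together with Lemma 4.2, this shows that the sum of $w$ over the $l$ factors has the asserted mean.

Let $\mathcal E$ be the event that some factor has valuation at least $1/l$. Only finitely many roots of unity $\zeta$ satisfy $v(\zeta-\xi_i)\ge1/l$. With Markov's inequality for $g$, this gives $\Pr(\mathcal E)\ll1/\delta$.

Outside $\mathcal E$, the product of the factors has valuation less than $1$. So $v(f(\chi))$ equals the sum of $w$ over the factors. On $\mathcal E$ that sum is bounded, and by (F1) so is $v(f(\chi))$ when $f(\chi)\ne0$. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *With $E$ as in (F3), we have $V(M,\Gamma)=V(E,\Gamma)+O(1/\delta)$.*

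*Proof.* Put $\varepsilon=1/\delta+J/\delta^2$. The function $\ell_J$ is subadditive on right exact sequences.

*Step 1: $\ell_J(U)\ll\varepsilon$ for pseudo-null $U$.* Suppose first that $U$ is a quotient ring of $\mathbb F_p[\mathbb Z^d]$ of Krull dimension at most $d-c$. By the theory of Hilbert functions, the monomials of norm less than $\delta/2$ span a subspace of $U$ of dimension $O(\delta^{d-c})$. Lemma 3.2(a) gives $\ell_1(U)\ll\delta^{-c}$.

In general, a prime filtration reduces us to $U=R_p/\mathfrak p$ with $\mathfrak p$ of height at least $2$. If $p\in\mathfrak p$, then $\ell_J(U)=\ell_1(U)\ll1/\delta$. Otherwise $U/pU$ is zero or has dimension at most $d-2$, so $\ell_J(U)\le J\ell_1(U)\ll J/\delta^2$.

*Step 2: $\ell_J(N)=rJ+O(\varepsilon)$ for torsion-free $N$ of rank $r$.* The rank of a presentation matrix cannot increase under specialization to a character. Hence $\operatorname{rank}N_\Gamma\ge r|G|$, and $\ell_J(N)\ge rJ$.

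For the upper bound, filter $N$ with torsion-free quotients of rank one. Since $R_p$ is factorial, each quotient is isomorphic to an ideal $I$ containing two coprime nonzero elements $g,h$. The module $I/(g,h)$ is pseudo-null, so it suffices to treat the ideal $(g,h)\cong R_p^2/R_p(h,-g)$.

Let $S=(\mathbb Z/p^J)[G]$. This presentation gives
$$\ell_J\big((g,h)\big)=J+\ell\big(\operatorname{Ann}_S(g,h)\big)/|G|.$$
Consider the perfect pairing on $S$ that takes the coefficient of the identity in a product. The annihilator of an ideal is its orthogonal complement under this pairing. So the last term equals $\ell_J(R_p/(g,h))$, which is $O(\varepsilon)$ by Step 1.

*Step 3.* Let $r=\operatorname{rank}M$. The pseudo-isomorphisms in (F3) give
$$\ell_J(E)+\ell_J(N)-O(\varepsilon)\le\ell_J(M)\le\ell_J(M_0)+\ell_J(N)\le\ell_J(E)+\ell_J(N)+O(\varepsilon).$$
So $\ell_J(M)=\ell_J(E)+rJ+O(\varepsilon)$.

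By Theorem B for $M$ and for $E$, we may replace $\Gamma$ by $\Gamma^\rho$ with $\rho=2\delta^2$. This costs $O(1/\delta)$ and does not change $\delta$. Lemma 3.1 now applies to both modules with $J\ll\log(2\delta)$, so that $\varepsilon\ll1/\delta$. The term $rJ$ cancels in $2\ell_J-\ell_{2J}$. ∎

The next index estimate is in the spirit of [Le, §1].

**Lemma 5.2.** *Let $0\ne f\in R_p$, with $\Lambda_i$ as in (F2), and put*
$$\mathcal D(f)=\mathbb E'\,v(f(\chi))-V(R_p/(f),\Gamma).$$
*For given $\Gamma$, this number depends only on the zero set of $f$ in $\widehat G$. It vanishes if that set is empty, and in general*
$$0\le\mathcal D(f)\le\sum_i\frac{v(|G_{\Lambda_i}|)}{|G_{\Lambda_i}|}.$$

*Proof.* Take $\mathcal O$ as in Lemma 3.1, normalize length by $\ell(\mathcal O/p)=1$, and put $L=\mathcal O[G]$. For $x\in L[1/p]$ let $\iota(x)=\ell((L+xL)/L)$. Clearly $\iota(1-x)=\iota(x)$. Also $\iota(xy)\le\iota(x)+\iota(y)$, because $L+xyL\subset L+x(L+yL)$.

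Let $e=\sum_{f(\chi)\ne0}e_\chi$. The torsion of $L/fL$ is $(L\cap eL)/fL$. Taking the determinant of $f$ on $eL$ gives $\ell(eL/fL)=\sum_{f(\chi)\ne0}v(f(\chi))$. Hence $|G|\,\mathcal D(f)=\iota(e)$. This proves everything except the upper bound.

We have $e=\prod_i(1-e_i)$, where $e_i$ is the sum of the $e_\chi$ with $\chi|_{\Lambda_i}=\psi_i$. Put $H=G_{\Lambda_i}$. Then $e_i$ is either $0$ or $|H|^{-1}\sum_{h\in H}\psi_i(h)^{-1}h$. So $e_iL$ has rank at most $|G|/|H|$, and $|H|e_iL\subset L$. Thus $\iota(e_i)\le v(|H|)\,|G|/|H|$, and subadditivity finishes the proof. ∎

*Proof of Theorem A.* By Proposition 5.1 and additivity, we may assume $M=R_p/(g^a)$ with $g$ irreducible. The case $g=p$ is immediate. Otherwise, by Proposition 4.3, it remains to show
$$\mathcal D(g^a)=\sum_u\beta_u(n_u)\frac{v(n_u)}{n_u}+O(1/\delta).\tag3$$

Suppose $g$ has no factor $t^u-\zeta$ with $\zeta$ a root of unity. Then all $\beta_u$ vanish, and all $\Lambda_i$ have rank at least $2$. So (3) follows from Lemma 5.2 and (1).

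Otherwise, up to a unit, $g=h(t^u)$, where $h$ is the minimal polynomial of $\zeta$ over $\mathbb Q_p$. Put $n=n_u$. If $\zeta^n\ne1$, then $g$ has no zero in $\widehat G$, and both $\mathcal D(g^a)$ and $\beta_u(n)$ vanish.

If $\zeta^n=1$, then $\beta_u(n)=\deg h$. The module $(R_p/(g))_\Gamma$ is free over $\mathbb Z_p[x]/(h)$, hence torsion-free. Lemma 5.2 and Proposition 4.3 give
$$\mathcal D(g^a)=\mathcal D(g)=\mathbb E'\,v(g(\chi))=\deg h\cdot\frac{v(n)}n+O(1/\delta).$$
This proves (3). The limit statement follows because $n_u\gg\delta$ for each of the finitely many relevant $u$.

For optimality when $d\ge2$, take $M=R_p/(1+t_1+t_2)$ and $\Gamma=(q-1)\mathbb Z^d$, with $q$ a power of $p$. Both main terms vanish. The polynomial $1+t_1+t_2$ has $q-2$ zeros in $(\mathbb F_q^\times)^2$, but only two torsion zeros in characteristic $0$. Since $p\nmid|G|$, Lemma 5.2 gives
$$v(\tau)\ge(q-4)(q-1)^{d-2}\sim|G|/\delta.$$
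For $d=1$, take $M=\mathbb F_p$ with trivial action. ∎

## 6. Small complex values at torsion points

Write $\mathbf e(x)=(e^{2\pi ix_1},\dots,e^{2\pi ix_r})$, and let $\boldsymbol\mu_N$ be the group of $N$-th roots of unity. Fix
$$P=\sum_{m\in I}c_mt^m,\qquad c_m\in\mathbb Z\setminus\{0\},$$
where $0\in I$ and $I$ generates $\mathbb Z^r$, with $r\ge1$. Put $s=|I|$, and let $P_{I'}$ be the subsum over $I'\subset I$.

Given $\kappa\in(0,1/2]$, call a torsion point $\chi\in(\mathbb C^\times)^r$ **$y$-exceptional** if
$$0<|P(\chi)|\le e^{-y}\qquad\text{and}\qquad|P_{I'}(\chi)|>e^{-\kappa y}\quad\text{for all }\emptyset\ne I'\subsetneq I.$$
Decreasing $\kappa$ shrinks the set of such points. Throughout this section $y$ is sufficiently large. We count exceptional points in large, medium and small groups by three different methods.

**Lemma 6.1 (large groups).** *In a finite subgroup $\Xi\subset(\mathbb C^\times)^r$ of order at least $y^{2r}$, the proportion of $y$-exceptional points is $O(y^{-2})$.*

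*Proof.* By volume, there is a nonzero $h\in\mathbb R^r$ with $\mathbf e(h)\in\Xi$ and $|h|\le y^{-2}$. Replacing it by a multiple, assume $y^{-2}\le|h|\le2y^{-2}$.

We claim that, for a small constant $\sigma>0$ and every $\chi\in\Xi$, fewer than $s$ of the points $\chi\,\mathbf e(jh)$ with $0\le j\le\sigma y^2$ are exceptional. Averaging over $\chi$ then proves the lemma.

Suppose the claim fails. Shifting, we may assume that $\chi$ is the first of $s$ such points. Put
$$F(x)=\sum_{m\in I}c_m\chi(m)e^{\nu_mx},\qquad\nu_m=2\pi i\langle m,h/|h|\rangle.$$
Then $|F|\le e^{-y}$ at points $0=x_0<\dots<x_{s-1}\le2\sigma$, spaced at least $y^{-2}$ apart.

Let $\|F\|=\max_{j<s}|F^{(j)}(0)|$. The function $F$ solves a monic linear differential equation of order $s$ with bounded coefficients. So $F^{(j)}\ll\|F\|$ on $[0,1]$ for $j\le s$.

For $j<s$, the divided difference $F[x_0,\dots,x_j]$ is $O(y^{2j}e^{-y})$. It is also an average of $F^{(j)}/j!$ over $[0,2\sigma]$, so it equals $F^{(j)}(0)/j!+O(\sigma\|F\|)$. For small $\sigma$ we conclude that $\|F\|\ll y^{2s}e^{-y}$.

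The $\nu_m$ lie on a line. They form a set of diameter $\gg1$, because $I$ contains $0$ and spans. So $I=I'\sqcup I''$, with both parts nonempty and $|\nu_{m'}-\nu_{m''}|\gg1$ for $m'\in I'$, $m''\in I''$. The polynomials $\prod_{I'}(z-\nu_m)$ and $\prod_{I''}(z-\nu_m)$ then have resultant of size $\gg1$.

Bézout's identity gives a polynomial $q$ of degree less than $s$, with bounded coefficients, such that $q(\nu_m)=1$ on $I'$ and $q(\nu_m)=0$ on $I''$. Therefore
$$P_{I'}(\chi)=\big(q(d/dx)F\big)(0)\ll y^{2s}e^{-y}.$$
This contradicts the exceptionality of $\chi$. ∎

The combination of (F5) with Ax's theorem in the next lemma comes from [H] and [D].

**Lemma 6.2 (medium groups).** *Let $\eta>0$. If $\kappa$ is small enough, there are $O(y^\eta)$ $y$-exceptional points of order at most $y^{2r}$.*

*Proof.* Let $X=\{x\in[0,1]^r:P(\mathbf e(x))=0\}$. If $X$ is empty, there are no exceptional points for large $y$.

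We first show that a proper nonempty subsum vanishes at each point of $X^{\rm alg}$. By curve selection, such a point lies in the closure of a nonconstant analytic semialgebraic arc $x(\cdot)$ in $X$. By Ax's theorem [A], exponentials of algebraic functions with pairwise nonconstant differences are linearly independent over $\mathbb C$. Group the $m\in I$ according to the function $\langle m,x(\cdot)\rangle$ modulo constants. There are at least two classes, and the subsum over each class vanishes on the arc, hence on its closure.

The Łojasiewicz inequality gives $\operatorname{dist}(x,X)\ll|P(\mathbf e(x))|^{2b}$ on $[0,1]^r$, for some $b>0$. So an exceptional point of order at most $T=y^{2r}$ is $\mathbf e(x)$ for a rational $x$ of height at most $T$ with $\operatorname{dist}(x,X)<e^{-by}$.

Apply (F5) with $\varepsilon=\eta/2r$ and $\omega=by/\log T$, which exceeds $1/\theta$ for large $y$. Apart from $O(y^\eta)$ points, every such $x$ lies within $e^{-\theta by}$ of $X^{\rm alg}$. At such an $x$ a proper nonempty subsum is $O(e^{-\theta by})$. This is impossible if $\kappa\le\theta b/2$. ∎

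The next lemma uses Dimitrov's idea [D] of treating many points at once, together with a reduction to one variable as in [DH]. We show that all the points are close to exact zeros lying in a single group of bounded rank.

**Lemma 6.3 (small groups).** *Let $\kappa\le1/(3s)$. There are constants $K$ and $\eta>0$, independent of $\kappa$, such that for $N\le y^{1+2\eta}$ the group $\boldsymbol\mu_N^r$ contains fewer than $K$ $y$-exceptional points.*

*Proof.* Let $K\ge2$ be an integer exceeding the bound in (F6) for $l=s-1$ and rank at most $s-1$. Put $n=Kr$ and $\eta=1/(4n)$. Suppose $\chi_1,\dots,\chi_K\in\boldsymbol\mu_N^r$ are distinct and exceptional.

*Step 1: reduction to one variable.* The multiplicative relations of $(\chi_1,\dots,\chi_K)\in\boldsymbol\mu_N^n$ form a lattice of index at most $N$ in $\mathbb Z^n$. By Minkowski's second theorem, it contains independent vectors $w_1,\dots,w_{n-1}$ with $\prod|w_i|\le N^{1-1/n}$.

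The quotient $\mathbb Z^n/\langle w_1,\dots,w_{n-1}\rangle$ is the sum of $\mathbb Z$ and a finite group, of order $Q$ say. The projection to $\mathbb Z$ is given by a primitive vector $a=(a_1,\dots,a_K)$, with $a_j\in\mathbb Z^r$. The signed maximal minors of $(w_i)$ form the vector $\pm Qa$. Hence
$$D:=Q|a|\ll N^{1-1/n}\le y^{1-1/(2n)}.$$
Our point is a character of this quotient. So $\chi_j=\xi_j\zeta^{a_j}$, where $\xi_j\in\boldsymbol\mu_Q^r$ and $\zeta$ is a root of unity independent of $j$.

The Laurent polynomial $P(\xi_jz^{a_j})$ does not vanish at $\zeta$. Multiply it by a power of $z$ to obtain a polynomial $P_j(z)$ with nonzero constant term. Then $\deg P_j\ll|a|$ and $0<|P_j(\zeta)|\le e^{-y}$.

Moreover, $P_j$ has at most $s$ terms. Its coefficients are integers of $L=\mathbb Q(\boldsymbol\mu_Q)$ with bounded conjugates. Taking norms, each nonzero coefficient has modulus at least $e^{-O(Q)}$.

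*Step 2: each $P_j$ has a root very near $\zeta$.* Suppose $P_j$ has $s'$ terms. The numbers $\zeta^iP_j^{(i)}(\zeta)$, for $0\le i<s'$, are obtained from the values of these terms at $\zeta$ by an integer matrix. This matrix has entries $O(|a|^s)$, and its determinant is a nonzero Vandermonde determinant. By Cramer's rule, $|P_j^{(i)}(\zeta)|\ge e^{-O(D)}$ for some $i\le s-1$. Since $D=o(y)$, we have $i\ge1$.

Let $z_j$ be a root of $P_j$ nearest to $\zeta$. Then
$$\left|\frac{P_j^{(i)}(\zeta)}{P_j(\zeta)}\right|\le\left(\frac{\deg P_j}{|\zeta-z_j|}\right)^i.$$
It follows that $|\zeta-z_j|\le e^{-y/s}$ for large $y$.

*Step 3: the roots $z_j$ coincide.* Let $F\in L[z]$ be the monic squarefree part of $\prod_jP_j$. Its degree $\nu$ is $O(|a|)$, and we may assume $\nu\geq2$.

For a place $w$ of $L$, let $\mathcal M_w$ be the Mahler measure at $w$, which is the Gauss norm if $w$ is finite. Count places with their local degrees. Multiplicativity and the product formula give
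$$\prod_w\mathcal M_w(F)\le\prod_w\prod_j\mathcal M_w(P_j)\le e^{O(Q)}.$$

At finite places, $|\operatorname{disc}F|_w\le\mathcal M_w(F)^{2\nu-2}$. At infinite places, Mahler's inequalities [M] give both
$$|\operatorname{disc}F|_w\le\nu^\nu\mathcal M_w(F)^{2\nu-2}\quad\text{and}\quad|\operatorname{disc}F|_w\le\nu^{\nu+2}\mathcal M_w(F)^{2\nu-2}\operatorname{sep}_w(F)^2,$$
where $\operatorname{sep}$ is the least distance between two roots.

Use the second inequality at our embedding and the first at the other infinite places. The product formula for $\operatorname{disc}F$ gives
$$\operatorname{sep}(F)\ge e^{-O(D\log2D)}=e^{-o(y)}.$$
By Step 2, all the $z_j$ equal one number $z_0\neq0$.

*Step 4: contradiction.* The points $x_j=\xi_jz_0^{a_j}$ satisfy $P(x_j)=0$ and $|x_j-\chi_j|\le e^{-y/(2s)}$. They are distinct, because the $\chi_j$ are $\gg1/N$ apart. No proper nonempty subsum vanishes at $x_j$, because $\kappa\le1/(3s)$.

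Since $I$ generates $\mathbb Z^r$, the tuples $(x_j^m)_{m\in I\setminus\{0\}}$ are $K$ distinct solutions of
$$\sum_{m\ne0}(-c_m/c_0)X_m=1,$$
with no vanishing subsum. They lie in the group $\langle\boldsymbol\mu_Q,z_0\rangle^{s-1}$, which has rank at most $s-1$. This contradicts the choice of $K$. ∎

**Proposition 6.4.** *There are $\kappa,\eta,C>0$ such that, for $y\ge C$, the proportion of $y$-exceptional points in any finite subgroup $\Xi\subset(\mathbb C^\times)^r$ is at most*
$$Cy^{-1-\eta}+\frac C{|\Xi|}\,\mathbf 1\big[\,r\ge2\text{ and }y\le C\varphi(\exp\Xi)\,\big].$$

*Proof.* Take $\eta$ from Lemma 6.3, and then $\kappa$ small enough for all three lemmas. If $|\Xi|\ge y^{2r}$, use Lemma 6.1. If $y^{1+2\eta}\le|\Xi|<y^{2r}$, use Lemma 6.2.

If $|\Xi|<y^{1+2\eta}$, Lemma 6.3 bounds the proportion by $K/|\Xi|$. Put $N=\exp\Xi$. A nonzero value $P(\chi)$ is an integer of $\mathbb Q(\boldsymbol\mu_N)$ with bounded conjugates, so $|P(\chi)|\ge e^{-O(\varphi(N))}$. Thus exceptional points exist only if $y\ll\varphi(N)$.

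If $r=1$, Baker's theorem [Ba, Theorem 3.1] gives $|P(\chi)|\ge(2N)^{-O(1)}$ for nonzero values. So in this last range there are no exceptional points at all. ∎

## 7. Proof of Theorem C

**Proposition 7.1.** *For $0\ne f\in R$ there is a finite set $\mathcal L$ of subgroups of rank at least $2$ such that, as $\delta\to\infty$,*
$$\mathbb E'\log|f(\chi)|=\log\mathcal M(f)+o(1)+O\Big(\sum_{\Lambda\in\mathcal L}\varphi(\exp G_\Lambda)/|G_\Lambda|\Big).$$

*Proof.* Let $S$ be the support of $f$. For $I\subset S$, let $\Lambda_I$ be generated by the differences of elements of $I$. Let $\mathcal L$ consist of those $\Lambda_I$ of rank at least $2$.

If $|I|\ge2$, the subsum $f_I$ is a monomial times a polynomial as in §6, on the lattice $\Lambda_I$. Choose $\kappa,\eta,C$ so that Proposition 6.4 holds for all these polynomials.

Suppose $0<|f(\chi)|\le e^{-y}$ with $y$ large. Put $y_I=\kappa^{|S|-|I|}y$, and choose a minimal $I\subset S$ with $0<|f_I(\chi)|\le e^{-y_I}$. Then $|I|\ge2$.

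No proper nonempty subsum of $f_I$ vanishes at $\chi$, since its complement in $I$ would contradict minimality. Minimality then gives $|f_{I'}(\chi)|>e^{-y_{I'}}\ge e^{-\kappa y_I}$ for all $\emptyset\ne I'\subsetneq I$. So $\chi|_{\Lambda_I}$ is $y_I$-exceptional.

For each fixed $I$, the restriction $\chi|_{\Lambda_I}$ is uniformly distributed on the dual of $G_{\Lambda_I}$. Sum Proposition 6.4 over $I$ and integrate. For large $Y$ we obtain
$$\int_Y^\infty\Pr\big(0<|f(\chi)|\le e^{-y}\big)\,dy\ll Y^{-\eta}+\sum_{\Lambda\in\mathcal L}\frac{\varphi(\exp G_\Lambda)}{|G_\Lambda|},\tag4$$
with implied constant independent of $Y$. On the other hand,
$$\mathbb E'\log|f|=\mathbb E\max(\log|f|,-Y)+Y\Pr(f=0)-\int_Y^\infty\Pr(0<|f|\le e^{-y})\,dy.$$

As $\delta\to\infty$, the groups $\widehat G$ equidistribute in $(S^1)^d$, because $\mathbb E\chi(m)=0$ for $0<|m|<\delta$. So for fixed $Y$, the first term tends to $\int\max(\log|f|,-Y)$. The second term tends to $0$ by (F2) and (1). Now let $Y\to\infty$ and use (4). ∎

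*Proof of Theorem C.* By (F3) and (F4), we may replace $M$ by $E\oplus N$. Since $\Delta_N=1$ and $\tau\ge1$, (F4) also gives $\log\tau(N,\Gamma)=o(|G|)$. So it suffices to treat $M=R/(f)$ with $f\ne0$.

The product $\prod_{f(\chi)\ne0}f(\chi)$ is a nonzero rational integer. Take the subgroups $\Lambda_i$ of (F2) over $\overline{\mathbb Q}$, so that they serve for every prime. Multiply the inequality of Lemma 5.2 by $\log p$ and sum over $p$. This gives
$$0\le\mathbb E'\log|f(\chi)|-\frac{\log\tau(M,\Gamma)}{|G|}\le\sum_i\frac{\log|G_{\Lambda_i}|}{|G_{\Lambda_i}|}=o(1).$$
Proposition 7.1 now gives the main formula.

Suppose $\Gamma\subset m\mathbb Z^d$. Then $\delta\ge m$. For $\Lambda\in\mathcal L$, the group $G_\Lambda$ surjects onto the image of $\Lambda$ in $(\mathbb Z/m)^d$. That image has exponent at most $m$, and it has order $\gg m^2$ by inequality (1). For a finite abelian group $H$, the ratio $|H|/\exp H$ is the least index of a cyclic subgroup, so it cannot increase on passing to a quotient. Hence $\exp G_\Lambda/|G_\Lambda|\ll1/m$. This proves the first consequence.

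If $d=2$, each $\Lambda\in\mathcal L$ has finite index in $\mathbb Z^2$. Thus $|G_\Lambda|\gg|G|$ and $\varphi(\exp G_\Lambda)\le\varphi(\exp G)$. This proves the second. ∎

**Remark.** The factor $\varphi(N)$ enters only through the norm bound in Proposition 6.4. The proof therefore shows that the full conjecture, for all lattices, would follow from the bound $|P(\chi)|\ge e^{-o(N)}$ for the nonzero values on $\boldsymbol\mu_N^r$ of each integer Laurent polynomial $P$. To my knowledge that bound is open; see [D, §2], and [C, K] for recent work on small sums of roots of unity.
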